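\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\cl}{\mathcal C}
\newcommand{\exc}{\mathcal E}
\newcommand{\law}{\mathcal L}
\newcommand{\G}{\mathbb G}
\newcommand{\dBL}{d_{\rm BL}}

\begin{document}
\title{Automatic declustering of regularly varying time series:\\ limit theorems and the bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The automatic declustering scheme of Ferro and Segers estimates characteristics of clusters of extremes and comes with its own bootstrap. We determine the asymptotic behaviour of both for $\beta$-mixing, regularly varying time series. The estimators converge at the usual rate, but they can be non-Gaussian in the limit even for independent data, and they may have no limit law at all. The bootstrap is valid for the extremal index. For cluster functionals we give a necessary and sufficient condition for its consistency, and we show that it fails in basic models. An explicit change of the run length restores both normality and the bootstrap.
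\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be observations from a stationary, regularly varying $\mathbb R^d$-valued time series, and let $u_n\to\infty$ be a threshold such that
\[
p_n=\pr(|X_0|>u_n)\to0,\qquad k_n=np_n\to\infty .
\]
Denote by $N$ the number of exceedances and by $T_1,\dots,T_{N-1}$ the \emph{gaps}, that is, the differences of consecutive exceedance times. For an integer $r\ge0$, called the run length, cut the sequence of exceedances at every gap larger than $r$. We call the pieces \emph{$r$-clusters} and write $K(r)$ for their number. Given a function $H$ of the scaled exceedances $x=(x_1,\dots,x_m)$ in a cluster, let $\widehat\mu_r$ be the average of $H$ over the $r$-clusters. This estimates, for instance:
\begin{itemize}
\item the mean cluster size, when $H(x)=\exc(x):=m$;
\item the cluster size distribution, when $H(x)=\ind{\exc(x)=j}$;
\item the distribution of the cluster peak, when $H(x)=\ind{\max_i|x_i|>y}$.
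\end{itemize}

Ferro and Segers \cite{FS} proposed a way to choose $r$ from the data. They estimate the extremal index by the intervals estimator
\[
\widehat\theta=\frac{2\{\sum_i(T_i-1)\}^2}{(N-1)\sum_i(T_i-1)(T_i-2)}
\]
and use the $(\lfloor\widehat\theta N\rfloor+1)$-th largest gap as the run length:
\begin{equation}\label{eq:rhat}
\widehat r=\min\{r\ge0:\ K(r)-1\le\widehat\theta N\}.
\end{equation}
They also truncate $\widehat\theta$ at $1$, which does not change $\widehat r$, and modify it when all gaps are at most $2$, which has vanishing probability below. To assess the error, they resample as follows.
\begin{enumerate}
\item Draw $K(\widehat r)$ times with replacement from the $\widehat r$-clusters, keeping their inner gaps.
\item Independently, draw $K(\widehat r)-1$ times with replacement from the gaps larger than $\widehat r$.
\item Interlace the two samples. From the resulting series, compute $\widehat\theta^*$, $\widehat r^*$ and $\widehat\mu^*_{\widehat r^*}$.
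\end{enumerate}

Automatic declustering is a textbook method \cite[Chapter 10]{BGST}, available in the R packages \texttt{extRemes} and \texttt{POT}. Its theory has remained incomplete. Consistency of $\widehat\theta$ for $m$-dependent sequences is proved in \cite{FS}, and its asymptotic normality is studied in \cite{Robert}. Central limit theorems for cluster functionals are known for deterministic block or run lengths \cite{Hsing,DR,DN,CK1,CK2}. To our knowledge, neither the limit law of $\widehat\mu_{\widehat r}$ nor the validity of the bootstrap has been determined.

We settle both questions. The quantity $\widehat\theta N$ misses the true number of clusters by an amount of order $\sqrt{k_n}$. If it is too small, independent clusters are glued together. If it is too large, clusters are cut at their longest inner gaps. Both effects are as large as the sampling error, and in general they are not mirror images of each other. Consequently the limit contains a non-linear function of a Gaussian variable.

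Section \ref{sec:prel} introduces the limiting cluster and the class of functionals. Section \ref{sec:clusters} gives the assumptions and describes cutting and gluing. The main results are Theorem \ref{thm:main}, an expansion of $\widehat\mu_{\widehat r}$, and Theorem \ref{thm:boot}, which characterizes consistency of the bootstrap. Theorem \ref{thm:repair} provides a remedy. Earlier work is discussed further in Section \ref{sec:comments}, and Section \ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $z_-=\max(-z,0)$, $\Rightarrow$ for convergence in law and $\dBL$ for the bounded Lipschitz distance between laws. The variables $W,Z$ are independent and standard normal. The conditional law given the sample is $\law^*$. The $\beta$-mixing coefficient between $\sigma(X_i,i\le0)$ and $\sigma(X_i,i\ge j)$ is $\beta_j$.

A \emph{word} is a finite, non-empty sequence of vectors of norm larger than $1$, and $xy$ is the concatenation of $x$ and $y$. A \emph{configuration} $\omega$ is a word together with positive integer gaps between its letters. Let $M_r(\omega)$ be the number of gaps larger than $r$. A function of words acts on configurations by ignoring the gaps.

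\subsection{Tail process and limiting cluster}
Regular variation means that the finite-dimensional laws of $\{X_j/u\}$, given $|X_0|>u$, converge as $u\to\infty$ to those of a tail process $\{Y_j\}$. Here $|Y_0|$ is Pareto and independent of $\{Y_j/|Y_0|\}$; see \cite{BS}. In particular, $\pr(|Y_j|=y)=0$ for $y>0$. The candidate extremal index is
\[
\vartheta=\pr\Big(\sup_{j\le-1}|Y_j|\le1\Big).
\]

\begin{definition}
The limiting cluster $\cl$ is the configuration formed by the $Y_j$ with $|Y_j|>1$, conditionally on $\sup_{j\le-1}|Y_j|\le1$. We let $\widetilde\cl$ be an independent copy and put $g(r)=\esp M_r(\cl)$.
\end{definition}

Proposition \ref{prop:cluster} shows that $\cl$ is well defined under our assumptions.

\subsection{Class of functions}
Let $\mathcal H$ be the class of measurable functions $H$ of words that are bounded on one-letter words, are almost surely continuous at $\cl$ and at $\cl\widetilde\cl$, and satisfy
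\[
\sup_{x,y}|H(xy)-H(x)-H(y)|<\infty .
\]
It contains $\exc$ and all bounded functions with this continuity property, hence the three examples above. Every $H\in\mathcal H$ is bounded by a multiple of $\exc$. Put
\[
\mu=\esp H(\cl),\qquad \sigma^2=\mathrm{Var}\,H(\cl),\qquad \Delta=\esp H(\cl\widetilde\cl)-\mu .
\]
For the mean cluster size, $\Delta=\mu=1/\vartheta$. For $H=\ind{\exc=1}$, $\Delta=-\mu$. For the peak distribution, $\Delta=\mu(1-\mu)$.

\section{Convergence of clusters}\label{sec:clusters}

\subsection{Weak dependence assumptions}
Throughout the paper we assume that there are integers $\ell_n\to\infty$ such that
\begin{gather}
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{j=m}^{\ell_n}\pr(|X_j|>u_n\mid|X_0|>u_n)=0,\tag{S}\label{S}\\
(\ell_n+\log^2k_n)\,n\,(\ell_np_n^2+\beta_{\ell_n})=o(\sqrt{k_n}).\tag{M}\label{M}
\end{gather}
Condition \eqref{S} is the summable anticlustering condition of \cite{KS,CK1}, at a single level. Under geometric mixing, \eqref{M} holds for $k_n=o(n^{2/3}/\log^2n)$ with $\ell_n$ a large multiple of $\log n$. The sequence $\ell_n$ is not used by the procedure.

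\subsection{Clusters at a finite threshold}
Let $\xi_j=u_n^{-1}X_j\ind{|X_j|>u_n}$. Call $j$ an \emph{anchor} if the event
\[
A_j=\{\xi_j\ne0,\ \xi_{j-\ell_n}=\dots=\xi_{j-1}=0\}
\]
occurs. On $A_j$, let $B_j$ be the configuration of the non-zero terms of $(\xi_j,\dots,\xi_{j+\ell_n})$. Otherwise let $B_j=\emptyset$. Let $\cl_n$ have the law of $B_0$ given $A_0$, and put
\[
q_n=\pr(A_0),\qquad\theta_n=q_n/p_n,\qquad\kappa_n=nq_n,\qquad\mu_n=\esp H(\cl_n).
\]

\begin{proposition}\label{prop:cluster}
We have $\sum_j\pr(|Y_j|>1)<\infty$, $\theta_n\to\vartheta>0$ and $\cl_n\Rightarrow\cl$. Moreover, $\theta_n\esp\exc(\cl_n)=1+o(k_n^{-1/2})$ and
\begin{equation}\label{eq:ui}
\lim_{b\to\infty}\limsup_{n\to\infty}\esp\big[\exc(\cl_n)^2\ind{\exc(\cl_n)>b}\big]=0 .
\end{equation}
\end{proposition}

It follows that $\kappa_n\sim\vartheta k_n$, $\mu_n\to\mu$ and $\mathrm{Var}\,H(\cl_n)\to\sigma^2$. We centre the estimators at $\mu_n$. It can be replaced by $\mu$ under the usual bias condition $\sqrt{k_n}(\mu_n-\mu)\to0$.

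\subsection{Cutting and gluing}
Fix $H\in\mathcal H$. Let $h=H-\mu_n$, and let $h^{[r]}(\omega)$ be the sum of $h$ over the $r$-clusters of $\omega$. The function
\[
\delta(x,y)=h(xy)-h(x)-h(y)
\]
is bounded by a constant $L$ that does not depend on $n$. Its mean at two independent copies of $\cl_n$ tends to $\Delta$, so $|\Delta|\le L$. Define
\[
\begin{array}{lll}
\gamma_n(r)=\sqrt{\kappa_n}\,\esp M_r(\cl_n),\quad& a_n(r)=\sqrt{\kappa_n}\,\esp h^{[r]}(\cl_n),\quad&0\le r\le\ell_n,\\[3pt]
\gamma_n(r)=-\sqrt{\kappa_n}\,q_nr,& a_n(r)=-\Delta\gamma_n(r),& r>\ell_n .
\end{array}
\]
These are the scaled effects of the run length $r$ on the number of clusters and on the sum of $h$. The function $\gamma_n$ is non-increasing, $\gamma_n(\ell_n)=a_n(\ell_n)=0$, and
\begin{equation}\label{eq:lip}
|a_n(r)-a_n(r')|\le L|\gamma_n(r)-\gamma_n(r')| ,
\end{equation}
because one cut changes the sum of $h$ by at most $L$. Let $\rho_n(z)=\min\{r\ge0:\gamma_n(r)\le z\}$ and
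\[
(\phi_n(z),\psi_n(z))=\begin{cases}(z,\,-\Delta z),&z\le0,\\ \big(\gamma_n(\rho_n(z)),\,a_n(\rho_n(z))\big),&z>0.\end{cases}
\]
Thus $\phi_n$ rounds a positive $z$ down to the nearest value of $\gamma_n$.

\section{Limit theorems for automatic declustering}

\subsection{Main result}
Put $\G_n=\sqrt{\kappa_n}(\widehat\mu_{\widehat r}-\mu_n)$ and
\[
W_n=\sqrt{\kappa_n}(\widehat\mu_{\ell_n}-\mu_n),\qquad Z_n=\frac{\widehat\theta N+1-K(\ell_n)}{\sqrt{\kappa_n}} .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{S} and \eqref{M}, and let $H\in\mathcal H$. Then $(W_n,Z_n)\Rightarrow(\sigma W,Z)$ and
\[
\G_n=W_n+\psi_n(Z_n)+o_P(1).
\]
The sequence $\G_n$ is tight, and each of its subsequential limit laws has second moment at least $\sigma^2+\Delta^2/2$.
\end{theorem}

So when $\Delta\neq0$, automatic declustering is strictly less accurate than the deterministic run length $\ell_n$.

\subsection{The bootstrap}
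Let $\G_n^*=\sqrt{\kappa_n}(\widehat\mu^*_{\widehat r^*}-\widehat\mu_{\widehat r})$. The bootstrap is called \emph{consistent} if $\dBL(\law^*(\G_n^*),\law(\G_n))\to0$ in probability. Let $\Lambda_{n,z}$ be the law of $\sigma W+\chi_n(z,Z)$, where
\[
\chi_n(z,y)=\begin{cases}\psi_n(z+y)-\psi_n(z),&y\ge0,\\ \Delta\{\phi_n(z)-\phi_n(z+y)\},&y<0.\end{cases}
\]

\begin{theorem}\label{thm:boot}
Under the assumptions of Theorem \ref{thm:main}, $\dBL(\law^*(\G_n^*),\Lambda_{n,Z_n})\to0$ in probability. The bootstrap is consistent if and only if
\begin{equation}\label{eq:iff}
\psi_n(z)\to-\Delta z\quad\text{for every }z>0 .
\end{equation}
In that case $\G_n\Rightarrow\mathcal N(0,\sigma^2+\Delta^2)$.
\end{theorem}

Condition \eqref{eq:iff} requires that cutting at the longest inner gaps be, on average, the exact reverse of gluing independent clusters. The next result shows how restrictive this is.

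\begin{corollary}\label{cor}
Assume in addition that $\Delta\ne0$. In each of the following cases, $\G_n$ does not converge to a normal law and the bootstrap is inconsistent.
\begin{enumerate}
\item[(a)] The time series is $m$-dependent.
\item[(b)] The integer $r_0=\min\{r:g(r)=0\}$ exists and $\gamma_n(r_0)\to0$. Here
\[
\G_n\Rightarrow\sigma W+\Delta Z_- .
\]
\item[(c)] We have $g(r)>0$ for all $r$, $\pr(|Y_j|>1)$ decays exponentially as $j\to\infty$, $k_{n+1}/k_n\to1$, and the bias condition
\begin{equation}\label{eq:bias}
\sqrt{k_n}\,\sup_r|\esp M_r(\cl_n)-g(r)|\to0
\end{equation}
holds. Here, for the mean cluster size, $\G_n$ has no limit law.
\end{enumerate}
\end{corollary}

The bootstrap does work for the extremal index, and it can be repaired for cluster functionals.

\begin{theorem}\label{thm:repair}
Assume \eqref{S} and \eqref{M}.
\begin{enumerate}
\item[(i)] The law of $\sqrt{k_n}(\widehat\theta-\theta_n)$ and, in probability, $\law^*(\sqrt{k_n}(\widehat\theta^*-\widehat\theta))$ both converge to $\mathcal N(0,\vartheta^3\esp\exc(\cl)^2)$.
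\item[(ii)] Replace the rule \eqref{eq:rhat}, in the estimator and in the bootstrap, by
\[
\widetilde r=\lfloor n/(N^{3/2}\log N)\rfloor .
\]
Then $\sqrt{\kappa_n}(\widehat\mu_{\widetilde r}-\mu_n)\Rightarrow\mathcal N(0,\sigma^2)$ and the bootstrap is consistent, for every $H\in\mathcal H$.
\end{enumerate}
\end{theorem}

\subsection{Examples}
In the examples $k_n=n^\zeta$ with $0<\zeta<2/3$, and $\ell_n=\lceil\log^2n\rceil$. Conditions \eqref{S} and \eqref{M} are immediate in each of them.

\begin{example}[Independent data]
Here $r_0=0$ and $\gamma_n(0)=O(\sqrt{k_n}\ell_np_n)\to0$. For the peak distribution with $y>1$, the limit of $\G_n$ is $\sqrt{\mu(1-\mu)}\,W+\mu(1-\mu)Z_-$. It is not Gaussian and has positive mean.
\end{example}

\begin{example}[Coverage of percentile intervals]
Let $X_j=\max(V_j,\lambda V_{j-1})$, where $0<\lambda<1$ and the $V_j$ are independent and unit Fr\'echet. For $H=\exc$ we have $r_0=1$, $\mu=\Delta=1+\lambda$ and $\sigma^2=\lambda(1-\lambda)$. Also $\gamma_n(1)\to0$, by $1$-dependence. Since $q_n=e^{-(\ell_n+\lambda)/u_n}(1-e^{-1/u_n})$, we have $\theta_n=\vartheta+O(\ell_np_n)$, and $\mu_n$ may be replaced by $\mu$.

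In case (b), $\chi_n(z,y)\to\Delta\{(z+y)_--z_-\}$. By Theorems \ref{thm:main} and \ref{thm:boot}, the bootstrap probability of $\{\widehat\mu^*_{\widehat r^*}\le\mu\}$ converges in law to
\[
U=\pr\big(\sigma W'+\Delta(Z+Z')_-\le-\sigma W\mid W,Z\big),
\]
where $(W',Z')$ is an independent copy of $(W,Z)$. The coverage of the $95\%$ percentile interval therefore tends to $\pr(0.025\le U\le0.975)$. As $\lambda\to0$ or $\lambda\to1$, $U$ tends to $\Phi(-W)\Phi(Z)$, with $\Phi$ the normal distribution function. This product of independent uniform variables has distribution function $t(1-\log t)$, so the limiting coverage tends to $0.882\ldots$
\end{example}

\begin{example}[No limit law]
Let $V_j$ be the stationary chain that keeps its value with probability $\lambda\in(0,1)$ and is otherwise redrawn from a Pareto law. Let $X_j=\eta_jV_j$, where the $\eta_j$ are independent fair Bernoulli variables that represent missing data. Then $\beta_j\le\lambda^j$, $\pr(|Y_j|>1)=\lambda^j/2$ for $j\ge1$, and $g(r)=\vartheta^{-1}\sum_{t>r}(\lambda/2)^t$.

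The clusters $\cl_n$ and $\cl$ can be coupled to agree unless the current value survives beyond time $\ell_n$ or a new value exceeds $u_n$ by then. Hence the supremum in \eqref{eq:bias} and $|\mu_n-\mu|$ are $O(\ell_n^2p_n+\ell_n\lambda^{\ell_n})$. Case (c) applies: the normalized estimator of the mean cluster size is tight but does not converge in law.
\end{example}

\section{Comments and extensions}\label{sec:comments}

\subsection{Existing results}
\paragraph{Intervals estimators.} Robert \cite{Robert} treats intervals estimators of the extremal index and of the cluster size probabilities, which do not decluster the data. We do not claim the asymptotic normality of $\widehat\theta$ as new. The new part of Theorem \ref{thm:repair}(i) is the bootstrap statement. The variable $Z$ arises from Greenwood's statistic, whose normality for uniform spacings goes back to Moran \cite{Moran}.

\paragraph{Blocks and runs estimators.} With deterministic tuning, disjoint blocks, sliding blocks and runs estimators have a common Gaussian limit \cite{DN,CK1,CK2}. The term $W_n$ is of this type. The term $\psi_n(Z_n)$ has no counterpart in those results. Indexing a sliding window by its first exceedance, as we do through $B_j$, is the anchoring technique of \cite{KS,CK1,CK2}.

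\paragraph{Bootstrap.} A multiplier block bootstrap for cluster functionals is justified in \cite{Drees}; it involves no estimated run length. In case (b) of Corollary \ref{cor}, the failure takes the form known for non-differentiable functions of a mean \cite{Duembgen,Andrews}.

\subsection{Open questions}
\begin{itemize}
\item Our threshold is deterministic. We have not treated order statistics as thresholds.
\item Gluing takes place at gaps of order $n/k_n^{3/2}$. When $k_n$ is of order $n^{2/3}$ or larger, these gaps are no longer separated from the inner gaps, and our results do not apply.
\item The rule $\widetilde r$ is justified only asymptotically. Its finite-sample calibration remains to be studied.
\end{itemize}

\section{Proofs}\label{sec:proofs}

Section \ref{sec:p1} proves Proposition \ref{prop:cluster}. In Section \ref{sec:p2} we couple the blocks $B_j$ with an independent sequence, and in Section \ref{sec:p3} we deduce the joint limit of $(W_n,Z_n)$. Section \ref{sec:p4} deals with random run lengths and proves Theorem \ref{thm:main}. Section \ref{sec:p5} analyses the resampled series, and Section \ref{sec:p6} completes the remaining proofs.

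We drop the index $n$ from $p,q,k,\kappa,\ell$ and abbreviate ``with probability tending to one'' to w.h.p. With $\varepsilon_n=\ell p^2+\beta_\ell$, condition \eqref{M} gives
\begin{equation}\label{eq:rates}
(\ell+\log^2k)\,n\varepsilon_n=o(\sqrt k),\qquad \ell p\sqrt k\log^2k\to0,\qquad k\beta_\ell\to0 .
\end{equation}

\subsection{Convergence of clusters}\label{sec:p1}
Distinct anchors are more than $\ell$ apart, so the non-empty blocks do not overlap. Call an exceedance at time $j$ \emph{stray} if there is no anchor in $[j-\ell,j]$. In that case the first exceedance in $[j-\ell,j]$ is not an anchor, so there is an exceedance in $[j-2\ell,j-\ell-1]$. Hence
\begin{equation}\label{eq:stray}
\pr(j\text{ is stray})\le\ell p^2+\beta_\ell=\varepsilon_n .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:cluster}]
Condition on $\xi_0\ne0$. For fixed $m$, the exceedances in $[-m,m]$ converge in law to those of the tail process. By \eqref{S} and stationarity, the expected number of exceedances with $m\le|j|\le\ell$ is small for large $m$ and $n$. Therefore $\sum_j\pr(|Y_j|>1)<\infty$, and the exceedances in $[-\ell,\ell]$ converge in law to those of the whole tail process. Their number $V_n$ is asymptotically uniformly integrable. In particular, $\theta_n\to\vartheta$.

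The events $A_{-i}$, $0\le i\le\ell$, are disjoint. For non-decreasing $F\ge0$, stationarity gives
\[
q\,\esp[\exc(\cl_n)F(\exc(\cl_n))]=\sum_{i=0}^\ell\esp\big[\mathbf 1_{A_{-i}}\ind{\xi_0\ne0}F(\exc(B_{-i}))\big]\le p\,\esp[F(V_n)\mid\xi_0\ne0].
\]
With $F=1$, the equality and \eqref{eq:stray} yield $\theta_n\esp\exc(\cl_n)=1+O(\varepsilon_n/p)=1+o(k^{-1/2})$. With $F(v)=v$, we see that $\theta_n\esp\exc(\cl_n)^2$ is bounded. By the Cauchy--Schwarz inequality, these two facts force $\vartheta>0$, and then $\cl_n\Rightarrow\cl$. Finally, $F(v)=v\ind{v>b}$ gives \eqref{eq:ui}.
\end{proof}

\subsection{Coupling with independent blocks}\label{sec:p2}
We use Berbee's lemma \cite{Berbee}. If $U,V$ take values in Polish spaces, there is a function $V'$ of $(U,V)$ and of an independent uniform variable that is independent of $U$, has the law of $V$, and satisfies $\pr(V\ne V')=\beta(\sigma(U),\sigma(V))$.

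\begin{lemma}\label{lem:coupling}
There are independent copies $B_j'$, $j\ge1$, of $B_0$ such that $\pr(B_j\ne B_j')\le10\varepsilon_n$ for all $j$.
\end{lemma}

\begin{proof}
Let $U_1=(B_i)_{i\le j-3\ell}$ and $U_2=(B_i)_{j-3\ell<i<j}$. Consider the signed measure
\[
\mathsf m=\law(U_1,U_2,B_j)-\law(U_1,U_2)\otimes\law(B_j).
\]
Its $(U_1,U_2)$-marginal vanishes, so $\frac12\|\mathsf m\|\le|\mathsf m|(B_j\ne\emptyset)$. Write $U_2\ne\emptyset$ if some block in $U_2$ is non-empty. On $A_j$, this requires an exceedance in $(j-3\ell,j-\ell)$. Thus
\[
e:=|\mathsf m|(U_2\ne\emptyset,B_j\ne\emptyset)\le(2\ell p^2+\beta_\ell)+3\ell p^2 .
\]
The variable $U_1$ depends on times up to $j-2\ell$, and $B_j$ depends on times from $j-\ell$ on. So the $(U_1,B_j)$-marginal of $\mathsf m$ has norm at most $2\beta_\ell$. Subtracting the part with $U_2\ne\emptyset$ gives $|\mathsf m|(U_2=\emptyset,B_j\ne\emptyset)\le2\beta_\ell+e$. Hence $\frac12\|\mathsf m\|\le2\beta_\ell+2e\le10\varepsilon_n$.

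Apply Berbee's lemma to $(B_i)_{i<j}$ and $B_j$, with a new uniform variable for each $j$. Then $B_j'$ is independent of the earlier blocks and the earlier uniform variables, hence of $B_1',\dots,B_{j-1}'$.
\end{proof}

We call $\{B_j'\}$ the \emph{model}. Let $\tau_1<\tau_2<\dots$ be the times of its non-empty blocks $\cl_1',\cl_2',\dots$, and put $T_i'=\tau_{i+1}-\tau_i$ and $K'=\#\{i:\tau_i\le n\}$. The $\cl_i'$ are independent copies of $\cl_n$, independent of the $\tau_i$. The $T_i'$ are independent and geometric with mean $1/q$, and $K'/\kappa\to1$ in probability. If $U_{n,i}$ are i.i.d.\ in $i$ and centred, with bounded variance, Kolmogorov's inequality gives
\begin{equation}\label{eq:anscombe}
\sum_{i\le K'}U_{n,i}=\sum_{i\le\kappa}U_{n,i}+o_P(\sqrt\kappa),
\end{equation}
and likewise with $K'-1$ in place of $K'$.

Call $j\in[1,n]$ \emph{bad} if $B_j\ne B_j'$ or $j$ is stray. The number $D$ of bad times has mean at most $11n\varepsilon_n$. W.h.p.\ there is no exceedance in $[1-\ell,0]\cup[n+1,n+\ell]$, and we work on this event. The sample then consists exactly of the blocks $B_1,\dots,B_n$ and the stray exceedances. If $[\tau_i,\tau_{i+1}]\subset[1,n]$ contains no bad time, the sample has a single gap $T$ between the blocks $\cl_i'$ and $\cl_{i+1}'$, and
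\begin{equation}\label{eq:clean}
T>\ell,\qquad T_i'-\ell\le T\le T_i' .
\end{equation}

For $r\le\ell$, the \emph{model $r$-clusters} are the $r$-clusters of the individual blocks $\cl_i'$, $i\le K'$. For $r>\ell$, they are obtained by gluing $\cl_i'$ to $\cl_{i+1}'$ whenever $T_i'\le r$ and $i<K'$.

\begin{lemma}\label{lem:compare}
Let $r=r_n$ be deterministic, with $\gamma_n(r)$ bounded below. W.h.p.\ no model $r$-cluster involves more than three blocks. The $r$-clusters of the sample and of the model agree as words, apart from clusters that contain $o_P(\sqrt k)$ exceedances in total.
\end{lemma}

\begin{proof}
If $r>\ell$, then $qr=O(\kappa^{-1/2})$. The expected number of $i\le2\kappa$ with $T_i',T_{i+1}',T_{i+2}'\le r$ is at most $2\kappa(qr)^3\to0$. This proves the first claim.

The times $\tau_i$ divide $[1,n]$ into closed intervals. Call an interval \emph{spoiled} if it contains a bad time or, when $r>\ell$, if it is $[\tau_i,\tau_{i+1}]$ with $r<T_i'\le r+\ell$. The number of spoiled intervals is at most $2D+O_P(\kappa q\ell)=O_P(n\varepsilon_n)$.

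Consider a maximal group of glued blocks, or a single block if $r\le\ell$. If no interval inside it or next to it is spoiled, then \eqref{eq:clean} shows that it gives the same $r$-clusters in the sample and in the model. Every other exceedance is stray, lies in a block with $B_j\ne B_j'$, or lies in one of $O_P(n\varepsilon_n)$ groups. A group has at most $3(\ell+1)$ exceedances. The total is $O_P(\ell n\varepsilon_n)=o_P(\sqrt k)$.
\end{proof}

\begin{lemma}\label{lem:gaps}
For each integer $m\ge1$, the sum $\Sigma_m=\sum_{i<N}(qT_i)^m$ satisfies
\[
\Sigma_m=\sum_{i<K'}(qT_i')^m+O_P(n\varepsilon_n\log^mk).
\]
\end{lemma}

\begin{proof}
We first bound the largest gap. Let $w=\lceil1/p\rceil$, which exceeds $\ell$ for large $n$. Let $v_j$ be the probability that there is no exceedance in $j$ intervals of length $w$, separated by intervals of length $w$. Lemma \ref{lem:coupling} gives $v_1\le(1-q)^w+10w\varepsilon_n\to e^{-\vartheta}$. By mixing, $v_j\le v_1v_{j-1}+\beta_\ell$, so $v_j\le v_1^j+\beta_\ell/(1-v_1)$. A union bound over the multiples of $w$ yields
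\[
\pr\big(\max_iT_i>2jw\big)\le(k+1)v_j .
\]
Take $j$ to be a large multiple of $\log k$ and use $k\beta_\ell\to0$. We get $\max_iqT_i=O_P(\log k)$. The same bound holds for the geometric variables $T_i'$, $i<K'$.

Gaps inside a block contribute at most $N(q\ell)^m=O_P(kp\ell)$. Pairs matched by \eqref{eq:clean} contribute a difference of at most $mq\ell\sum_{i<K'}(qT_i')^{m-1}=O_P(kp\ell)$. Note that $kp\ell\le n\varepsilon_n$. Each bad time accounts for at most two of the remaining gaps in the sample, and two in the model. These gaps contribute $O_P(D\log^mk)$.
\end{proof}

\subsection{Joint limit of $W_n$ and $Z_n$}\label{sec:p3}
Let $S(r)$ be the sum of $h$ over the $r$-clusters of the sample. Since $|h|$ is bounded by a multiple of $\exc$, Lemma \ref{lem:compare} gives
\[
K(\ell)=K'+o_P(\sqrt k),\qquad S(\ell)=\sum_{i\le K'}h(\cl_i')+o_P(\sqrt k).
\]
Let $J=\widehat\theta N$. By Lemma \ref{lem:gaps}, $\Sigma_m/\kappa\to m!$ in probability. As $K(\ell)\le N=O_P(k)$ and $kp=o(\sqrt k)$,
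\begin{equation}\label{eq:J}
J=\frac N{N-1}\cdot\frac{2\{\Sigma_1-q(N-1)\}^2}{\Sigma_2-3q\Sigma_1+2q^2(N-1)}=\frac{2\Sigma_1^2}{\Sigma_2}+o_P(\sqrt k).
\end{equation}
For $m\le2$, the error in Lemma \ref{lem:gaps} is $o_P(\sqrt k)$. Also $\esp[qT_1']=1$ and $\esp[(qT_1')^2]=2-q$. So by \eqref{eq:anscombe}, $(\Sigma_1,\Sigma_2)$ is within $O_P(\sqrt k)$ of $(K',2K')$. A Taylor expansion at this point gives
\[
J-K'=\sum_{i<K'}f(qT_i')+o_P(\sqrt k),\qquad f(t)=2t-\tfrac12t^2-1 .
\]
We have $\esp f(qT_1')=q/2=o(k^{-1/2})$. The moments of $qT_1'$ converge to those of the standard exponential law, under which $f$ has variance $1$. The blocks are independent of the gaps, and \eqref{eq:ui} gives the Lindeberg condition for $h(\cl_n)$. By \eqref{eq:anscombe} and the central limit theorem,
\begin{equation}\label{eq:clt}
W_n=\kappa^{-1/2}S(\ell)+o_P(1),\qquad(W_n,Z_n)\Rightarrow(\sigma W,Z).
\end{equation}

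\subsection{Random run lengths}\label{sec:p4}

\begin{lemma}\label{lem:helly}
Every subsequence has a further subsequence along which $\phi_n\to\phi$ and $\psi_n\to\psi$ pointwise. The limits have the following properties.
\begin{enumerate}
\item[(i)] If $z_n\to z$ and $\phi$ is continuous at $z$, then $\phi_n(z_n)\to\phi(z)$ and $\psi_n(z_n)\to\psi(z)$.
\item[(ii)] Let $z>0$. Then $0\le\phi(z)\le z$. If $\phi(z)<z$, then $\psi$ is constant on $(\phi(z),z]$. If $\phi(z)=z$, then $\psi$ is right-continuous at $z$.
\end{enumerate}
Moreover, if $U_n$ converges to a continuous law and $\eta_n\to0$, then $\phi_n(U_n+\eta_n)-\phi_n(U_n-\eta_n)\to0$ in probability.
\end{lemma}

\begin{proof}
The function $\phi_n$ is non-decreasing and $|\phi_n(z)|\le|z|$. By \eqref{eq:lip},
\begin{equation}\label{eq:lip2}
|\psi_n(z)-\psi_n(z')|\le L|\phi_n(z)-\phi_n(z')| .
\end{equation}
Helly's theorem, applied to $\phi_n$ and $L\phi_n+\psi_n$, gives the limits. Monotonicity and \eqref{eq:lip2} give (i).

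For (ii), note that $\rho_n$ is constant on $[\phi_n(z),z]$. If $\phi(z)=z$, then $z\le\phi(z')\le z'$ for $z'>z$, and we use \eqref{eq:lip2}.

The last claim follows along subsequences from (i) and Skorokhod's representation, since $\phi$ has countably many discontinuities.
\end{proof}

The next lemma will be applied to the sample and to the resampled series.

\begin{lemma}\label{lem:invert}
Let $c,s,\widetilde a$ be random functions of $r$, depending on $n$, with $c$ non-increasing and
\[
|s(r)-s(r')|\le L|c(r)-c(r')|,\qquad|\widetilde a(r)-\widetilde a(r')|\le L|\gamma_n(r)-\gamma_n(r')| .
\]
Assume that, for every deterministic sequence $r=r_n$,
\begin{equation}\label{eq:pointwise}
\begin{array}{ll}
c(r)-\gamma_n(r)=o_P(1+|\gamma_n(r)|)\quad&\text{if $\gamma_n(r)$ is bounded below},\\[2pt]
s(r)-\widetilde a(r)=o_P(1)&\text{if $\gamma_n(r)$ is bounded}.
\end{array}
\end{equation}
\begin{enumerate}
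\item[(i)] If $R$ is random and $\gamma_n(R)=O_P(1)$, then $c(R)=\gamma_n(R)+o_P(1)$ and $s(R)=\widetilde a(R)+o_P(1)$.
\item[(ii)] If $U_n$ converges to a continuous law, then $R=\min\{r:c(r)\le U_n\}$ satisfies
\[
\gamma_n(R)=\phi_n(U_n)+o_P(1),\qquad a_n(R)=\psi_n(U_n)+o_P(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $A>1$ and $\eta>0$. Split $I=\{r:|\gamma_n(r)|\le A\}$ into at most $2A/\eta+1$ intervals, on each of which $\gamma_n$ varies by at most $\eta$. Apply \eqref{eq:pointwise} at their endpoints. Monotonicity and the Lipschitz bounds give
\[
\sup_I|c-\gamma_n|\le\eta+o_P(1),\qquad\sup_I|s-\widetilde a|\le2L\eta+o_P(1).
\]
This proves (i).

Apply \eqref{eq:pointwise} also at the largest $r$ with $\gamma_n(r)>A$, if there is one. We find $\eta_n\to0$ such that, w.h.p., $|c-\gamma_n|\le\eta_n$ on $I$ and $c\ge A-\eta_n$ to the left of $I$. The negative values of $\gamma_n$ form a grid with mesh at most $\sqrt\kappa q(\ell+1)\to0$. Hence, uniformly,
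\[
\gamma_n\circ\rho_n=\phi_n+o(1),\qquad a_n\circ\rho_n=\psi_n+o(1).
\]
On $\{|U_n|\le A-1\}$ we obtain, w.h.p.,
\[
\rho_n(U_n+\eta_n)\le R\le\rho_n(U_n-\eta_n).
\]
By the last claim of Lemma \ref{lem:helly}, $\gamma_n(R)-\gamma_n(\rho_n(U_n))=o_P(1)$ on this event. Use \eqref{eq:lip} and let $A\to\infty$.
\end{proof}

From now on,
\[
c(r)=\kappa^{-1/2}\{K(r)-K(\ell)\},\qquad s(r)=\kappa^{-1/2}\{S(r)-S(\ell)\}.
\]

\begin{lemma}\label{lem:sample}
The functions $c$, $s$ and $\widetilde a=a_n$ satisfy the assumptions of Lemma \ref{lem:invert}.
\end{lemma}

\begin{proof}
Only \eqref{eq:pointwise} needs proof. By Lemma \ref{lem:compare} we may work in the model. By passing to subsequences we may treat $r\le\ell$ and $r>\ell$ separately.

\emph{Cutting: $r\le\ell$.} The variables $\sqrt\kappa\,c(r)$ and $\sqrt\kappa\,s(r)$ are the sums over $i\le K'$ of $M_r(\cl_i')$ and of $(h^{[r]}-h)(\cl_i')$, and $|h^{[r]}-h|\le LM_r$. Given $K'$, the means of $c(r)$ and $s(r)$ are $(K'/\kappa)\gamma_n(r)$ and $(K'/\kappa)a_n(r)$. Their variances are at most $(1+L^2)K'/\kappa$ times
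\[
\esp M_r(\cl_n)^2\le b\kappa^{-1/2}\gamma_n(r)+\esp\big[\exc(\cl_n)^2\ind{\exc(\cl_n)>b}\big].
\]
As $b$ is arbitrary, this is $o(1+\gamma_n(r))$ by \eqref{eq:ui}. Chebyshev's inequality gives \eqref{eq:pointwise}.

\emph{Gluing: $r>\ell$.} Here $\pr(T_1'\le r)\sim qr=O(\kappa^{-1/2})$. By \eqref{eq:anscombe}, the number $I_r$ of $i<K'$ with $T_i'\le r$ is $\kappa qr+o_P(\sqrt\kappa)$. So $c(r)=-I_r/\sqrt\kappa=\gamma_n(r)+o_P(1)$. Gluing changes the sum of $h$ by
\[
\sum_{i<K'}\ind{T_i'\le r}\,\delta(\cl_i',\cl_{i+1}'),
\]
up to an error of at most $4L$ for each $i$ with $T_i',T_{i+1}'\le r$. There are $O_P(\kappa q^2r^2)=O_P(1)$ such indices. Given the gaps, the terms $\delta(\cl_i',\cl_{i+1}')$ are bounded and $1$-dependent, with a common mean that tends to $\Delta$. The sum is therefore $\Delta I_r+o_P(\sqrt\kappa)$, and $s(r)=a_n(r)+o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
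For any run length $R$ with $\gamma_n(R)=O_P(1)$, Lemma \ref{lem:invert}(i) gives $K(R)/\kappa\to1$ in probability and
\begin{equation}\label{eq:anyR}
\sqrt\kappa(\widehat\mu_R-\mu_n)=\frac{\kappa}{K(R)}\big\{\kappa^{-1/2}S(\ell)+s(R)\big\}=W_n+a_n(R)+o_P(1).
\end{equation}
By \eqref{eq:rhat}, $\widehat r=\min\{r:c(r)\le Z_n\}$. The expansion follows from \eqref{eq:clt} and Lemma \ref{lem:invert}(ii).

Along a subsequence from Lemma \ref{lem:helly}, $\G_n\Rightarrow\sigma W+\psi(Z)$. This gives tightness. Since $\psi(z)=-\Delta z$ for $z\le0$, the limit has second moment at least $\sigma^2+\Delta^2/2$.
\end{proof}

\subsection{The resampled series}\label{sec:p5}
Let $R$ be a run length computed from the sample, with $\gamma_n(R)=O_P(1)$. Resample its clusters $\widehat\cl_i$, $i\le K(R)$, and the gaps between them. Denote the draws by $\cl_i^*$ and $T_i^*$, and mark all quantities computed from the new series with a star, keeping the same $h$. The symbols $o_P$ and $O_P$ now refer to the joint law of the sample and the draws. Put
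\begin{gather*}
W_n^*=\kappa^{-1/2}\{S^*(R)-S(R)\},\qquad Z_n^*=\kappa^{-1/2}(J^*-J),\\
c^*(r)=\kappa^{-1/2}\{K^*(r)-K(\ell)\},\qquad s^*(r)=\kappa^{-1/2}\{S^*(r)-S^*(R)\}.
\end{gather*}

We record two properties of the sample. First,
\begin{equation}\label{eq:most}
\text{the lists $(\widehat\cl_i)$ and $(\cl_i')_{i\le K'}$ agree as words, apart from $O_P(\sqrt\kappa)$ terms.}
\end{equation}
Indeed, one of the partitions into $R$-clusters and $\ell$-clusters refines the other, their sizes differ by $O_P(\sqrt\kappa)$, and Lemma \ref{lem:compare} applies to $\ell$.

Second, let $Q_b(r)$ be the sum of $\exc^2\ind{\exc>b}$ over the $r$-clusters. Then
\begin{equation}\label{eq:Q}
\lim_{b\to\infty}\limsup_{n\to\infty}\pr(Q_b(R)>\eta\kappa)=0\qquad\text{for all }\eta>0 .
\end{equation}
To see this, note that $Q_b$ is non-decreasing in $r$, and that $R\le\rho_n(-A)$ with probability close to one for large $A$. By Lemma \ref{lem:compare},
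\[
Q_b(\rho_n(-A))\le9\sum_{i\le K'}\exc(\cl_i')^2\ind{3\exc(\cl_i')>b}+o_P(k),
\]
and \eqref{eq:ui} applies.

\begin{lemma}\label{lem:bootclt}
In probability, $\law^*(W_n^*,Z_n^*)$ converges to the law of $(\sigma W,Z)$.
\end{lemma}

\begin{proof}
The variable $W_n^*$ is a normalized, conditionally centred sum of the $h(\cl_i^*)$. By \eqref{eq:most} and \eqref{eq:Q}, its conditional variance tends to $\sigma^2$ and the Lindeberg condition holds, both in probability.

The gaps $T_i\le\ell$ contribute at most $Nq\ell=o_P(\sqrt k)$ to $\Sigma_m$. There are $O_P(\sqrt\kappa)$ gaps in $(\ell,R]$, and each satisfies $qT_i=O_P(\kappa^{-1/2})$. So the inner gaps of the $\widehat\cl_i$ contribute $o_P(\sqrt k)$ to $\Sigma_m$. By Markov's inequality, the inner gaps of the $\cl_i^*$ contribute $o_P(\sqrt k)$ to $\Sigma_m^*$. It also follows that $\esp^*(qT_1^*)^m\to m!$ in probability for every $m$. Hence
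\[
\Sigma_m^*-\Sigma_m=\sum_{i<K(R)}\{(qT_i^*)^m-\esp^*(qT_1^*)^m\}+o_P(\sqrt k)=O_P(\sqrt k).
\]
Since $K(R)\le N^*=O_P(k)$, formula \eqref{eq:J} holds for the new series. Expanding it at $(\Sigma_1,\Sigma_2)$ gives
\[
Z_n^*=\kappa^{-1/2}\sum_{i<K(R)}\{f(qT_i^*)-\esp^*f(qT_1^*)\}+o_P(1).
\]
Lyapunov's theorem applies to this sum, which is conditionally independent of $W_n^*$.
\end{proof}

\begin{lemma}\label{lem:bootcurve}
The functions $c^*$ and $s^*$ satisfy the assumptions of Lemma \ref{lem:invert} with
\[
\widetilde a(r)=\begin{cases}a_n(r)-a_n(R),&r\le R,\\ \Delta\{\gamma_n(R)-\gamma_n(r)\},&r>R.\end{cases}
\]
\end{lemma}

\begin{proof}
The Lipschitz bounds are clear. Let $r=r_n$ be deterministic, with $\gamma_n(r)$ bounded below.

On $\{r\le R\}$, all resampled gaps $T_i^*$ are cut, and each $\cl_i^*$ is cut separately. The conditional means of $c^*(r)$ and $s^*(r)$ are exactly $c(r)$ and $s(r)-s(R)$. Their conditional variances are at most $1+L^2$ times
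\[
\kappa^{-1}\sum_iM_r(\widehat\cl_i)^2\le b\kappa^{-1/2}\{c(r)-c(R)\}+\kappa^{-1}Q_b(R).
\]
This is $o_P(1+|\gamma_n(r)|)$ by \eqref{eq:Q}. Together with Lemmas \ref{lem:sample} and \ref{lem:invert}(i), it gives \eqref{eq:pointwise} on this event.

On $\{r>R\}$, no inner gap is cut. The number $I_r^*$ of $T_i^*\le r$ is conditionally binomial with mean $K(R)-K(r)=O_P(\sqrt\kappa)$. Thus $c^*(r)=c(r)+o_P(1)$. The clusters being glued are independent draws, so the gluing step in the proof of Lemma \ref{lem:sample} gives
\[
s^*(r)=\kappa^{-1/2}I_r^*\Delta^*+o_P(1),\qquad\Delta^*=K(R)^{-2}\sum_{i,j}\delta(\widehat\cl_i,\widehat\cl_j).
\]
As $\delta$ is bounded, \eqref{eq:most} allows us to replace the $\widehat\cl_i$ by the $\cl_i'$. The resulting double average has conditional variance $O(1/K')$, so $\Delta^*\to\Delta$ in probability. Hence $s^*(r)=\Delta\{c(R)-c(r)\}+o_P(1)=\widetilde a(r)+o_P(1)$.
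\end{proof}

Consequently, for any run length $R^*$ with $\gamma_n(R^*)=O_P(1)$, the computation in \eqref{eq:anyR} gives
\begin{equation}\label{eq:anyRstar}
\sqrt\kappa(\widehat\mu^*_{R^*}-\widehat\mu_R)=W_n^*+\widetilde a(R^*)+o_P(1).
\end{equation}

\subsection{Proofs of the remaining results}\label{sec:p6}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
\emph{Step 1: the bootstrap law.} Take $R=\widehat r$. We have $\widehat r^*=\min\{r:c^*(r)\le Z_n+Z_n^*\}$, and $Z_n+Z_n^*\Rightarrow\mathcal N(0,2)$. Lemma \ref{lem:invert}(ii), applied to $\widehat r$ and $\widehat r^*$, gives
\begin{align*}
\gamma_n(\widehat r^*)-\gamma_n(\widehat r)&=\phi_n(Z_n+Z_n^*)-\phi_n(Z_n)+o_P(1),\\
a_n(\widehat r^*)-a_n(\widehat r)&=\psi_n(Z_n+Z_n^*)-\psi_n(Z_n)+o_P(1).
\end{align*}
If the events $\{\widehat r^*\le\widehat r\}$ and $\{Z_n^*\ge0\}$ both occur or both fail, then $\widetilde a(\widehat r^*)=\chi_n(Z_n,Z_n^*)+o_P(1)$. Otherwise the two differences in the first line have opposite signs, so both are $o_P(1)$. By \eqref{eq:lip} and \eqref{eq:lip2}, the same identity then holds with both sides $o_P(1)$. By \eqref{eq:anyRstar},
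\[
\G_n^*=W_n^*+\chi_n(Z_n,Z_n^*)+o_P(1).
\]

Let $z_n$ be any bounded sequence, and let $(V_n,U_n)\Rightarrow(\sigma W,Z)$. We have
\[
|\chi_n(z,y)-\chi_n(z,y')|\le L|\phi_n(z+y)-\phi_n(z+y')| .
\]
So Lemma \ref{lem:helly}(i) and Skorokhod's representation show, along subsequences, that
\[
\dBL\big(\law(V_n+\chi_n(z_n,U_n)),\Lambda_{n,z_n}\big)\to0 .
\]
Since $Z_n$ is tight, Lemma \ref{lem:bootclt} now gives the first claim.

\emph{Step 2: sufficiency.} Assume \eqref{eq:iff} and take a subsequence from Lemma \ref{lem:helly}. Then $\psi(z)=-\Delta z$ on $\mathbb R$. If $\Delta\ne0$, part (ii) of that lemma forces $\phi(z)=z$. Whether or not $\Delta=0$, it follows that $\chi_n(z_n,y)\to-\Delta y$ for almost all $(z,y)$ and all $z_n\to z$. Thus $\law(\G_n)$ and $\Lambda_{n,Z_n}$ both converge to $\mathcal N(0,\sigma^2+\Delta^2)$.

\emph{Step 3: necessity.} Assume consistency and take a subsequence from Lemma \ref{lem:helly}. For $z<0$ and all $y$,
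\[
\chi_n(z,y)=\psi_n(z+y)+\Delta z .
\]
Hence, if $z_n\to z<0$, then $\Lambda_{n,z_n}$ converges to the law of $\sigma W+\psi(z+Z)+\Delta z$. Since $Z_n\Rightarrow Z$, consistency forces this law to equal that of $\sigma W+\psi(Z)$ for almost every $z<0$.

Put $\omega(y)=\psi(y)+\Delta y$. This function vanishes for $y\le0$ and grows at most linearly. Comparing means, we find that $\esp\,\omega(z+Z)=\esp\,\psi(Z)$ for almost every $z<0$. The left side tends to $0$ as $z\to-\infty$, so both sides vanish. Thus the Laplace transform of $\omega(y)e^{-y^2/2}$ vanishes on a half-line, and $\omega=0$ almost everywhere. By Lemma \ref{lem:helly}(ii), $\omega$ is continuous from one side at each $z>0$, so it vanishes everywhere. All subsequential limits are therefore equal to $-\Delta z$, which is \eqref{eq:iff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to find a subsequential limit with $\phi(z)<z$ for some $z>0$. Indeed, $\psi$ is then constant on an interval, so \eqref{eq:iff} fails. Moreover, $\psi(Z)$ has an atom and is not constant, so it is not Gaussian. By Cram\'er's decomposition theorem, neither is $\sigma W+\psi(Z)$.

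(a) A gap larger than $m$ in $B_0$ ends at a time larger than $m$. Hence $\esp M_m(\cl_n)\le\ell p^2/q$ and $\gamma_n(m)\to0$. So $\phi$ takes at most $m+1$ values on $(0,\infty)$.

(b) If $r_0\ge1$, then $\gamma_n(r_0-1)\to\infty$, because $g(r_0-1)>0$. Thus, for each $z>0$, eventually $\rho_n(z)=r_0$. This gives $\phi(z)=\psi(z)=0$ for $z>0$, and the stated limit.

(c) We have $g(r)\le\vartheta^{-1}\sum_{j>r}\pr(|Y_j|>1)$, which decays exponentially. So there is $\lambda<1$ such that $g(r+1)\le\lambda g(r)$ for infinitely many $r$. Fix $t>0$. Since $\kappa_n\to\infty$ and $\kappa_{n+1}/\kappa_n\to1$, we can choose $n=n(r)$ along these $r$ so that $\sqrt{\kappa_n}\,g(r)\to t$. By \eqref{eq:bias}, $\gamma_n(r)\to t$ and $\limsup\gamma_n(r+1)\le\lambda t$. We obtain a subsequential limit $\phi^t$ with
\[
\phi^t(z)\le\lambda t\quad(0<z<t),\qquad\phi^t(z)\ge t\quad(z>t).
\]
In particular, $\phi^1(z)<z$ on $(\lambda,1)$.

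For $H=\exc$ we have $a_n(r)=-\mu_n\gamma_n(r)$ for $r\le\ell$, and $\Delta=\mu$. Hence $\psi=-\mu\phi$. The law of $\sigma W-\mu\phi(Z)$ determines the law of $\phi(Z)$, and so it determines the monotone function $\phi$ almost everywhere. For $t\in(\lambda,1)$, the functions $\phi^t$ and $\phi^1$ differ on all of $(t,1)$. Therefore $\G_n$ has two different subsequential limit laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repair}]
(i) Take $H=\exc$. Then $N=\mu_nK(\ell)+S(\ell)$, so $N/k\to1$ in probability. Also $J=K(\ell)-1+\sqrt\kappa Z_n$ and $1/\mu_n=\theta_n+o(k^{-1/2})$. Hence
\[
\sqrt k(\widehat\theta-\theta_n)=\sqrt\vartheta\,(Z_n-\vartheta W_n)+o_P(1).
\]
Similarly, $N^*=N+\sqrt\kappa W_n^*$ and $J^*=J+\sqrt\kappa Z_n^*$, so
\[
\sqrt k(\widehat\theta^*-\widehat\theta)=\sqrt\vartheta\,(Z_n^*-\vartheta W_n^*)+o_P(1).
\]
By \eqref{eq:clt} and Lemma \ref{lem:bootclt}, both limits are centred normal with variance $\vartheta(1+\vartheta^2\sigma^2)=\vartheta^3\esp\exc(\cl)^2$.

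(ii) Since $N/k\to1$, we have $\widetilde r\,p\sqrt k\log k\to1$ in probability. By \eqref{eq:rates}, $\widetilde r>\ell$ w.h.p., and $\gamma_n(\widetilde r)=-\sqrt\kappa q\widetilde r=o_P(1)$. Section \ref{sec:p5} therefore applies with $R=\widetilde r$. It gives $N^*/k\to1$, so $\gamma_n(\widetilde r^*)=o_P(1)$ as well. The Lipschitz bounds yield $a_n(\widetilde r)=o_P(1)$ and $\widetilde a(\widetilde r^*)=o_P(1)$. By \eqref{eq:anyR} and \eqref{eq:anyRstar}, the two normalized errors are $W_n+o_P(1)$ and $W_n^*+o_P(1)$. The result follows from \eqref{eq:clt} and Lemma \ref{lem:bootclt}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Andrews} D.W.K. Andrews. Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. \emph{Econometrica} 68 (2000), 399--405.
\bibitem{BS} B. Basrak and J. Segers. Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119 (2009), 1055--1080.
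\bibitem{BGST} J. Beirlant, Y. Goegebeur, J. Segers and J. Teugels. \emph{Statistics of Extremes: Theory and Applications}. Wiley, 2004.
\bibitem{Berbee} H.C.P. Berbee. \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts 112, Amsterdam, 1979.
\bibitem{CK1} Y. Cissokho and R. Kulik. Estimation of cluster functionals for regularly varying time series: sliding blocks estimators. arXiv:2005.11378.
\bibitem{CK2} Y. Cissokho and R. Kulik. Estimation of cluster functionals for regularly varying time series: runs estimators. arXiv:2109.02164.
\bibitem{Drees} H. Drees. Bootstrapping empirical processes of cluster functionals with application to extremograms. arXiv:1511.00420.
\bibitem{DN} H. Drees and S. Neblung. Asymptotics for sliding blocks estimators of rare events. arXiv:2003.01016.
\bibitem{DR} H. Drees and H. Rootz\'en. Limit theorems for empirical processes of cluster functionals. \emph{Ann. Statist.} 38 (2010), 2145--2186.
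\bibitem{Duembgen} L. D\"umbgen. On nondifferentiable functions and the bootstrap. \emph{Probab. Theory Related Fields} 95 (1993), 125--140.
\bibitem{FS} C.A.T. Ferro and J. Segers. Inference for clusters of extreme values. \emph{J. R. Stat. Soc. Ser. B} 65 (2003), 545--556.
\bibitem{Hsing} T. Hsing. Estimating the parameters of rare events. \emph{Stochastic Process. Appl.} 37 (1991), 117--139.
\bibitem{KS} R. Kulik and P. Soulier. \emph{Heavy-Tailed Time Series}. Springer, 2020.
\bibitem{Moran} P.A.P. Moran. The random division of an interval. \emph{Suppl. J. R. Stat. Soc.} 9 (1947), 92--98.
\bibitem{Robert} C.Y. Robert. Asymptotic distributions for the intervals estimators of the extremal index and the cluster-size probabilities. \emph{J. Statist. Plann. Inference} 139 (2009), 3288--3309.
\end{thebibliography}

\end{document}
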